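\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The spinorial $\tau$-invariant and repeated surgery]{The spinorial $\tau$-invariant under repeated $0$-dimensional surgery, and its value in dimensions $4m+3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed spin manifold $M$ of dimension $n\ge2$, let $\tau(M)$ be the supremum over conformal classes of the infimum, over the metrics of unit volume in the class, of the first non-negative Dirac eigenvalue. Ammann and Humbert showed that $0$-dimensional surgery does not decrease $\tau$. We prove that if $M$ is connected and $\alpha(M)=0$, then repeated $0$-dimensional surgery makes $\tau$ converge to its largest possible value $\tau(S^n)$. For $n\equiv3\bmod4$ we also prove that $\tau$ is monotone under all surgeries of codimension at least two, with no threshold. It follows that
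$$\tau(M)=\tau(S^n)$$
for every closed spin manifold of dimension $n\equiv3\bmod4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed manifold of dimension $n\ge2$ with a fixed orientation and spin structure. A surgery is always required to respect these, which means that they extend over its trace. For a metric $g$, let $\lambda_1^\pm(g)$ be the first non-negative eigenvalue of $\pm D_g$, where $D_g$ is the Dirac operator. Put
$$\lmin^\pm(M,g):=\inf_{\tilde g\in[g]}\lambda_1^\pm(\tilde g)\Vol(M,\tilde g)^{1/n},$$
$$\tau(M):=\sup_g\lmin^+(M,g),\qquad \tau_-(M):=\sup_g\lmin^-(M,g).$$
With $\omega_n$ the volume of the round sphere, one knows \cite{A,AGHM,Ba,Hi} that
\begin{equation}\label{aubin}
\tau(M),\ \tau_-(M)\ \le\ \tau(S^n)=\frac n2\,\omega_n^{1/n},
\end{equation}
and that the round metric realizes $\tau(S^n)$. If the index $\alpha(M)\in KO^{-n}(pt)$ is non-zero, then $\tau(M)=0$. If $M$ is connected and $\alpha(M)=0$, then some metric on $M$ has invertible Dirac operator \cite[Theorem 1.1]{ADH1}, and $\tau(M)>0$.

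Ammann and Humbert \cite{AH} proved that $\tau(M^\#)\ge\tau(M)$ whenever $M^\#$ arises from $M$ by a $0$-dimensional surgery. Our first theorem says that sufficiently many such surgeries remove all dependence on $M$, apart from the index.

\begin{theorem}\label{thmA}
Let $M$ be a closed connected spin manifold of dimension $n\ge2$ with $\alpha(M)=0$, and let $\ep>0$. Then there are a manifold $M^\#$, obtained from $M$ by finitely many $0$-dimensional surgeries, and a metric $g^\#$ on $M^\#$ such that
$$\min\{\lmin^+(M^\#,g^\#),\ \lmin^-(M^\#,g^\#)\}\ \ge\ \tau(S^n)-\ep.$$
\end{theorem}

For connected $M$, let $M_j$ be the result of $j$ such surgeries. It is the connected sum of $M$ with $j$ copies of $S^1\times S^{n-1}$, and it is well defined up to spin diffeomorphism \cite[Lemma 2.1]{AH}.

\begin{corollary}\label{cor1}
If $M$ is connected and $\alpha(M)=0$, then $\lim_{j\to\infty}\tau(M_j)=\tau(S^n)$.
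\end{corollary}

For surgeries of higher dimension, the best result known to us is due to Ammann, Dahl and Humbert \cite[Corollary 1.4]{ADH2}. If $N$ arises from $M$ by a surgery of dimension $k\le n-2$, then
\begin{equation}\label{ADH}
\tau(N)\ge\min\{\tau(M),\Lambda_{n,k}\}.
\end{equation}
Here $\Lambda_{n,0}=\tau(S^n)$, and the other $\Lambda_{n,k}$ are positive constants whose values are not known. These authors set $\Lambda_n:=\min_k\Lambda_{n,k}$ and ask whether $0<\tau(M)<\Lambda_n$ can occur. It cannot.

\begin{corollary}\label{cor2}
Let $M$ be a closed connected spin manifold of dimension $n\ge3$ with $\alpha(M)=0$. Then $\tau(M)\ge\min\{\tau(S^n),\Lambda_{n,1}\}\ge\Lambda_n$.
\end{corollary}

When $n\equiv3\bmod4$, the threshold in \eqref{ADH} can be dropped.

\begin{theorem}\label{thmB}
Let $n\equiv3\bmod4$, let $(M,g)$ be a closed Riemannian spin manifold of dimension $n$ with invertible Dirac operator, and let $N$ arise from $M$ by a surgery of dimension $k\le n-2$. For every $\ep>0$ there is a metric $g'$ on $N$ with
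$$\lmin^+(N,g')\ge\lmin^+(M,g)-\ep.$$
In particular $\tau(N)\ge\tau(M)$.
\end{theorem}

Together, the two theorems determine the invariant in these dimensions.

\begin{theorem}\label{thmC}
Every closed spin manifold $M$ of dimension $n\equiv3\bmod4$ satisfies
$$\tau(M)=\tau_-(M)=\frac n2\,\omega_n^{1/n}.$$
\end{theorem}

For example, $\tau(M)=\frac32(2\pi^2)^{1/3}$ for every closed oriented $3$-manifold and every spin structure on it. A complete computation was previously available for surfaces \cite[Theorem 1.3]{AH}. In \cite{AH} it was expected that $\tau$ and $\tau_-$ differ for $n\equiv3\bmod4$; Theorem \ref{thmC} shows that they agree. It also shows that in these dimensions Hijazi's inequality $\tau(M)^2\ge\frac{n}{4(n-1)}\sigma(M)$ gives no information on the Yamabe invariant $\sigma(M)$ beyond Aubin's bound. For $n\ge4$ with $n\not\equiv3\bmod4$ we do not determine $\tau(M)$ itself, and Corollaries \ref{cor1} and \ref{cor2} are what we obtain there.

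We now relate the results and methods to earlier work. Ammann and Gro\ss e \cite{AG} compared the $\Lambda_{n,k}$ with the thresholds for the Yamabe invariant, and deduced lower bounds for $\tau(M)$. Those bounds involve the constants $\Lambda_{n,k}$ with $k\ge2$ and, in high dimensions, the Yamabe constant of $\mathbb HP^2\times\R^{n-8}$. Corollary \ref{cor2} needs only $\Lambda_{n,1}$.

In \cite{AH} the handle is so thin that it has no effect in the limit. We attach many handles, so that together they add a prescribed smoothing operator to $D$. For the Laplacian, non-local limits of this kind are known in homogenization theory; see \cite{BK,EK} and the references in \cite{AP}. We choose the smoothing operator so that the perturbed Dirac operator nearly satisfies the sharp Euclidean inequality.

For Theorem \ref{thmB} we take from \cite{ADH1,ADH2} the conformal blow-up along a submanifold and the passage through products of hyperbolic spaces of varying curvature with a sphere. We arrange that this sphere is always a circle, and we show that adding the constant $1/(\pi-1)$ to $D$ restores the sharp inequality on all the resulting model spaces. This potential is then replaced by a rapid oscillation of the metric. That an oscillating metric shifts Dirac eigenvalues at second order was observed on the $3$-torus by Downes, Levitin and Vassiliev \cite{DLV}. Producing commutators by fast oscillations is a familiar device of control theory, and our partitions of unity are used as in the IMS localization formula.

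The article is organized as follows. Section \ref{s.prel} collects preliminaries. The smoothing operator is chosen in Section \ref{s.K}, the handles are built in Section \ref{s.constr}, and Theorem \ref{thmA} is proved in Section \ref{s.proofA}. Sections \ref{s.pot} and \ref{s.model} treat potentials and model spaces, and Section \ref{s.proofB} proves Theorem \ref{thmB}. The corollaries and Theorem \ref{thmC} are derived in Section \ref{s.final}.

\section{Preliminaries}\label{s.prel}

\subsection{Notation}
We write $(\ph,\psi)=\operatorname{Re}\int\langle\ph,\psi\rangle$ and
$$p=\frac{2n}{n+1},\qquad q=\frac{2n}{n-1},\qquad \mu_S=\frac1{\tau(S^n)}.$$
The exponents $p$ and $q$ are conjugate, and $W^{1,p}\subset L^q$ on a closed manifold. Since $p<2$, the reverse Minkowski inequality gives
\begin{equation}\label{mink}
\sum_j\|\ph_j\|_p^2\le\Bigl\|\Bigl(\sum_j|\ph_j|^2\Bigr)^{1/2}\Bigr\|_p^2.
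\end{equation}
A \emph{quadratic partition} is a locally finite family of smooth real functions $\chi_j$ with $\sum\chi_j^2=1$. For such a family, $\sum\|\chi_j\ph\|_p^2\le\|\ph\|_p^2$.

\subsection{The variational problem}
For a self-adjoint operator $A$ on square integrable spinors with bounded inverse, define
$$\mu(A):=\sup\{(A^{-1}\ph,\ph):\ \ph\in C_c^\infty,\ \|\ph\|_p=1\}.$$
If $M$ is closed and $D_g$ is invertible, the variational characterization of \cite{A} reads
\begin{equation}\label{var}
\lmin^\pm(M,g)=1/\mu(\pm D_g).
\end{equation}
In particular $\mu(D_g)\ge\mu_S$. For a positive function $F$ and an endomorphism field $V$,
\begin{equation}\label{conf}
(D_{F^2g}+F^{-1}V)\bigl(F^{-\frac{n-1}2}\psi\bigr)=F^{-\frac{n+1}2}(D_g+V)\psi.
\end{equation}
If $\psi$ is rescaled by $F^{-(n-1)/2}$ and $\ph$ by $F^{-(n+1)/2}$, then $\|\psi\|_q$, $\|\ph\|_p$ and $(\psi,\ph)$ do not change. We use this without further comment.

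On $\R^n$, the Green operator $G_0$ is convolution with $-x/(\omega_{n-1}|x|^n)$. It maps $L^p$ to $L^q$ by the Hardy--Littlewood--Sobolev inequality. Stereographic projection turns \eqref{var} for the round sphere into
\begin{equation}\label{eucl}
|(G_0\ph,\ph)|\le\mu_S\|\ph\|_p^2.
\end{equation}

\subsection{Changing the metric}
We identify spinors for two metrics $g,g'$ as in \cite{BG}, and multiply by the square root of the ratio of the volume elements, so that the identification is unitary on $L^2$. If $|g'-g|\le\frac12$, then
\begin{equation}\label{BG}
|(D_{g'}-D_g)\psi|\le C|g'-g|\,(|\nabla\psi|+|\psi|)+C|\nabla^gg'|\,|\psi|.
\end{equation}
All $L^s$-norms change by a factor $1+O(\sup|g'-g|)$.

\begin{lemma}\label{cont}
Let $(M,g)$ be closed and let $A=D_g+V$ be self-adjoint and invertible. Let $g_i\to g$ uniformly, and let $A_i$ be self-adjoint first order operators for $g_i$ which converge to $A$ in the norm of operators $W^{1,p}\to L^p$. Then $A_i$ is invertible for large $i$, $A_i^{-1}\to A^{-1}$ in the norm of operators $L^p\to W^{1,p}$, and $\mu(A_i)\to\mu(A)$. This applies to $A_i=D_{g_i}$ and $A=D_g$ if $\|\nabla^gg_i\|_n\to0$.
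\end{lemma}

\begin{proof}
By elliptic regularity, $A:W^{1,p}\to L^p$ is an isomorphism. Use a Neumann series and $W^{1,p}\subset L^q$. The last statement follows from \eqref{BG} and H\"older's inequality.
\end{proof}

\subsection{The Clifford linear Dirac operator}\label{ss.cl}
Let $\Cl_n$ be the real Clifford algebra, with the monomials as an orthonormal basis. Let $\fS=\Spin(M)\times_{\Spin(n)}\Cl_n$, where the group acts by left multiplication \cite[II.7]{LM}. The Dirac operator $\mathfrak D$ of $\fS$ is odd for the grading of $\Cl_n$ and commutes with right multiplication.

The bundle $\fS\otimes\mathbb C$ is an orthogonal sum of copies of the spinor bundle, and $\mathfrak D$ acts on each copy as $D$ or $-D$. The grading conjugates $\mathfrak D$ to $-\mathfrak D$. Hence $\mathfrak D$ is invertible if and only if $D$ is. By \eqref{mink} we have $\mu(\pm D)\le\mu(\mathfrak D)$, and \eqref{eucl} also holds for $\Cl_n$-valued functions.

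\emph{In Sections \ref{s.K}--\ref{s.proofA} all spinors are sections of $\fS$, and we write $D$ for $\mathfrak D$.} Call an operator \emph{admissible} if it is symmetric, odd, and commutes with right multiplication. In spin frames at $x$ and $y$, the kernel of such an operator at $(x,y)$ is left multiplication by an odd element of $\Cl_n$. We call $a:\fS_y\to\fS_x$ a \emph{pin map} if in spin frames it is left multiplication by a product of an odd number of unit vectors. Pin maps are isometries, and the signed odd monomials give examples.

\section{A non-local perturbation of the Dirac operator}\label{s.K}

\begin{proposition}\label{propK}
Let $(M,g)$ be closed with $D$ invertible, and let $\ep>0$. There is an admissible operator $K$ with smooth kernel such that $D+K$ is invertible and $\mu(D+K)\le\mu_S+\ep$.
\end{proposition}

\begin{proof}
The inverse $G=D^{-1}$ is admissible, and it is a classical pseudodifferential operator of order $-1$. In normal coordinates and a radially parallel frame on a ball of radius $s$, its kernel therefore differs from that of $G_0$ by $o(1)|x-y|^{1-n}$ as $s\to0$, uniformly in the centre. By \eqref{eucl} and the Hardy--Littlewood--Sobolev inequality, there is $s>0$ such that $(G\ph,\ph)\le(\mu_S+\ep/3)\|\ph\|_p^2$ for all $\ph$ supported in a ball of radius $s$.

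Take a finite quadratic partition $(\chi_j)$ subordinate to such balls and set $Q=\sum\chi_jG\chi_j$. By \eqref{mink},
$$(Q\ph,\ph)\le(\mu_S+\ep/3)\|\ph\|_p^2\qquad\text{for all }\ph.$$
The kernel of $G-Q$ is
$$\tfrac12\sum_j(\chi_j(x)-\chi_j(y))^2\,G(x,y)=O(d(x,y)^{3-n}).$$
Multiply it by a smooth symmetric function with values in $[0,1]$ which vanishes near the diagonal and equals $1$ for $d(x,y)\ge s'$. This defines an admissible smoothing operator $S$. The kernel of $G-Q-S$ is bounded by $Cs'^2d(x,y)^{1-n}$, so this operator has norm at most $\ep/3$ from $L^p$ to $L^q$ when $s'$ is small.

Since $DS$ is compact, $1-tDS$ is invertible for all $t$ outside a discrete set. Replacing $S$ by $tS$ with $t$ close to $1$, we may assume that $1-DS$ is invertible and that $((G-S)\ph,\ph)\le(\mu_S+\ep)\|\ph\|_p^2$. Then $G-S=G(1-DS)$ is the inverse of $D+K$, where
$$K=(1-DS)^{-1}DSD.$$
This operator is smoothing, odd, and commutes with right multiplication. It is symmetric because $G-S$ is.
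\end{proof}

\section{Construction of the metrics on $M^\#$}\label{s.constr}

Let $M$ and $\ep$ be as in Theorem \ref{thmA}. Fix a metric $g$ with invertible Dirac operator, put $G=D^{-1}$, and fix $K$ as in Proposition \ref{propK}. The construction depends on a small parameter $\delta$. In this section and the next, constants depend only on $(M,g,K)$, and $o(1)$ refers to $\delta\to0$.

\subsection{Position and size of the handles}
Choose a maximal $\delta$-separated set $\{z_\alpha\}$ in $M$. It has $O(\delta^{-n})$ elements. Partition $M$ into cells with $B(z_\alpha,\delta/2)\subset U_\alpha\subset B(z_\alpha,\delta)$. For each ordered pair $(\alpha,\beta)$, expand
$$\tfrac12\Vol(U_\alpha)\Vol(U_\beta)\,K(z_\alpha,z_\beta)$$
in odd monomials. This writes it as a sum of at most $2^{n-1}$ terms $wa$, where $a$ is a pin map and $0<w\le C\delta^{2n}$.

Each term will give one handle. Its two ends are labelled $j$ and $j'$, with $j''=j$, and are located at points $x_j\in B(z_\alpha,\delta/4)$ and $x_{j'}\in B(z_\beta,\delta/4)$. Let $a_j:\fS_{x_{j'}}\to\fS_{x_j}$ be obtained from $a$ by radial parallel transport. Put $a_{j'}=a_j^{-1}=a_j^*$ and $w_j=w_{j'}=w$. Since $K$ is symmetric, convergence of Riemann sums gives, for smooth $u$ and $\xi$,
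\begin{equation}\label{riem}
\sum_jw_j\langle a_ju(x_{j'}),\xi(x_j)\rangle\longrightarrow(Ku,\xi),
\end{equation}
where the sum is over all ends.

Each cell receives $O(\delta^{-n})$ ends. We can therefore place all the $x_j$ at mutual distance at least $4\rho$, where $\rho=c_0\delta^2$ and $c_0>0$ is a small constant. Define $r_j$ by $\omega_{n-1}r_j^{n-1}=w_j$. Then
\begin{equation}\label{sizes}
w_j\le C\rho^n,\qquad \max_j r_j/\rho=o(1).
\end{equation}

As in \cite[Section 3]{AH}, use a cut-off in normal coordinates to obtain a metric $g_\delta$ which is Euclidean on each $B(x_j,\rho)$ and equals $g$ outside the balls $B(x_j,2\rho)$. Then $g_\delta\to g$ in $C^1$, so Lemma \ref{cont} applies to $D_\delta:=D_{g_\delta}$. On $B(x_j,\rho)$ we use the coordinate $v\in T_{x_j}M$ and the parallel trivialization of $\fS$.

\subsection{Gluing}
The formula $R_jv=-a_j^{-1}v\,a_j$ defines an orientation reversing isometry $R_j:T_{x_j}M\to T_{x_{j'}}M$. Put
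$$\iota_j(v)=r_j^2\,\frac{R_jv}{|v|^2},\qquad (I_ju)(v)=r_j^{n-1}\,\frac v{|v|^n}\cdot a_j\,u(\iota_jv).$$
The map $\iota_j$ is conformal and preserves orientation, and $I_j$ is the corresponding Kelvin transform. It preserves $L^q$-norms, and direct computation gives
\begin{equation}\label{kelvin}
\iota_{j'}=\iota_j^{-1},\qquad I_jI_{j'}=1,\qquad D(I_ju)=\frac{r_j^2}{|v|^2}\,I_j(Du).
\end{equation}

Let $\Omega$ be the complement in $M$ of the \emph{holes} $B(x_j,r_j)$. Glue its boundary spheres by the maps $\iota_j$, and glue spinors by the $I_j$. The result $M^\#$ is obtained from $M$ by $0$-dimensional surgeries. The annuli $\{r_j^2/\rho<|v|<\rho\}$ are charts of the handles, in which the part $|v|<r_j$ represents the other end. These charts give $M^\#$ a smooth conformal structure, and $g^\#$ is any metric in it. Let $D^\#$ be its Dirac operator. By conformal invariance we may compute on $M^\#$ with the metric $g_\delta$ on $\Omega$, or with the Euclidean metric in the chart of a handle.

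\section{Proof of Theorem \ref{thmA}}\label{s.proofA}

\subsection{The Green operator of $M^\#$}
Let $X_\delta$ be the space of $u\in W^{1,p}(M)$ with $D_\delta u=0$ in all holes. Choose radial non-increasing cut-off functions $\eta_j$, equal to $1$ on $B(x_j,\rho/2)$, supported in $B(x_j,\rho)$, and with $|d\eta_j|\le C/\rho$. For $u\in X_\delta$ set
$$Tu=u+\sum_j\eta_jI_ju\qquad\text{on }\Omega.$$
Because $I_j(u+I_{j'}u)=I_ju+u$, the formula $Tu=u+I_ju$ holds on both sides of the sphere $|v|=r_j$ in the chart of the handle. Hence $Tu\in W^{1,p}(M^\#)$. Also $\|Tu\|_q\le2\|u\|_q$.

By \eqref{kelvin}, $I_ju$ is harmonic for $|v|>r_j$. Therefore
\begin{equation}\label{DT}
D^\#Tu=(D_\delta+K_\delta)u,\qquad K_\delta u:=\sum_jd\eta_j\cdot I_ju=\sum_jw_jb_j\,a_j(u\circ\iota_j).
\end{equation}
Here $b_j=-\eta_j'(|v|)\,|v|^{1-n}/\omega_{n-1}$. This function is supported in $\rho/2\le|v|\le\rho$, has integral $1$, and satisfies $0\le b_j\le C\rho^{-n}$.

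\begin{lemma}\label{lemK}
For $u\in X_\delta$ we have $\|K_\delta u\|_p\le C\|u\|_p+o(1)\|u\|_{W^{1,p}}$. If $u_\delta\in X_\delta$ converges weakly to $u$ in $W^{1,p}$ along a sequence $\delta\to0$, then $D_\delta^{-1}K_\delta u_\delta\to GKu$ in $L^q$.
\end{lemma}

\begin{proof}
Let $\bar u_j$ be the mean of $u$ over $B(x_j,\rho)$, and put $\bar K_\delta u=\sum_jw_jb_ja_j\bar u_{j'}$. The balls are disjoint and $w_jb_j\le C$ by \eqref{sizes}. Thus $\bar K_\delta$ is uniformly bounded on $L^p$ and on $L^q$.

On $\supp b_j$ we have $|\iota_jv|\le r_j/2$, and $u-\bar u_{j'}$ is harmonic in the hole $B(x_{j'},r_j)$. The mean value and Sobolev--Poincar\'e inequalities give
$$|u(\iota_jv)-\bar u_{j'}|\le Cr_j^{-\frac{n-1}2}\|u-\bar u_{j'}\|_{L^q(B(x_{j'},r_j))}\le Cr_j^{-\frac{n-1}2}\|\nabla u\|_{L^p(B(x_{j'},\rho))}.$$
Moreover $\|w_jb_j\|_p\le Cr_j^{n-1}\rho^{-(n-1)/2}$. Summing $p$-th powers yields
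$$\|(K_\delta-\bar K_\delta)u\|_p\le C\max_j(r_j/\rho)^{\frac{n-1}2}\|\nabla u\|_p,$$
which proves the first claim.

For the second, $u_\delta\to u$ in $L^p$ and $u_\delta$ is bounded in $L^q$. By \eqref{riem}, the uniform bounds, and density of smooth spinors, $\bar K_\delta u_\delta\to Ku$ weakly in $L^q$. As $G$ is compact on $L^q$, we get $G\bar K_\delta u_\delta\to GKu$ in $L^q$. Finally, $(K_\delta-\bar K_\delta)u_\delta\to0$ in $L^p$, and $D_\delta^{-1}\to G$ in norm from $L^p$ to $L^q$.
\end{proof}

\begin{lemma}\label{lemG}
For small $\delta$, the operator $D^\#$ is invertible, and its inverse $G^\#$ is uniformly bounded from $L^p$ to $L^q$. For $\ph\in L^p(\Omega)$, extended by zero to $M$, we have $G^\#\ph=Tu$ with $u\in X_\delta$ and
$$\|u-(D+K)^{-1}\ph\|_q\le o(1)\|\ph\|_p.$$
\end{lemma}

\begin{proof}
We claim that $\|u\|_{W^{1,p}}\le C\|(D_\delta+K_\delta)u\|_p$ on $X_\delta$ for small $\delta$. Otherwise there is a sequence $u_\delta$ of norm $1$, with weak limit $u$, such that $(D_\delta+K_\delta)u_\delta\to0$. Lemma \ref{lemK} gives $u+GKu=0$, so $u=0$. Then $u_\delta\to0$ in $L^p$. Hence $K_\delta u_\delta\to0$ and $D_\delta u_\delta\to0$ in $L^p$, a contradiction.

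The map $D_\delta:X_\delta\to L^p(\Omega)$ is an isomorphism. The map $K_\delta:X_\delta\to L^p(\Omega)$ is compact, since it only involves harmonic spinors on compact subsets of the holes. So $D_\delta+K_\delta$ has index zero, and it is an isomorphism by the claim. By \eqref{DT}, the self-adjoint operator $D^\#$ is surjective and hence invertible, with $G^\#=T(D_\delta+K_\delta)^{-1}$. This gives the uniform bound.

Let now $\|\ph_\delta\|_p\le1$ and $u_\delta=(D_\delta+K_\delta)^{-1}\ph_\delta$. Along any weakly convergent subsequence, Lemma \ref{lemK} gives $(1+GK)u_\delta=G\ph_\delta+o(1)$ in $L^q$. Since $1+GK$ is invertible on $L^q$ and $(1+GK)^{-1}G=(D+K)^{-1}$, the last assertion follows.
\end{proof}

\subsection{The estimate on the handles}
For $1<t\le\rho/r_j$, let $H_j(t)=\{r_j/t<|v|<tr_j\}$ in the chart of the $j$-th handle. As subsets of $M^\#$, we have $H_j(t)=H_{j'}(t)$. Let $H(t)$ be the union of these sets.

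\begin{lemma}\label{decay}
If $R\ge4$ and $\psi$ is harmonic on $H_j(tR)$, then
$$\|\psi\|_{L^q(H_j(t))}\le CR^{-\frac{n-1}2}\|\psi\|_{L^q(H_j(tR))}.$$
\end{lemma}

\begin{proof}
Scale so that $r_j=1$ and the norm on the right is $1$. Let $\zeta$ be supported in $H_j(tR)$ and equal to $1$ on $H_j(tR/2)$, with $|d\zeta|\le C/|v|$. Then $\zeta\psi=G_0(d\zeta\cdot\psi)$. H\"older's inequality on the two annuli that carry $d\zeta$ gives
$$|\psi(v)|\le C(tR)^{-\frac{n-1}2}\bigl(1+|v|^{1-n}\bigr)\qquad\text{on }H_j(t).$$
The function $1+|v|^{1-n}$ has $L^q$-norm at most $Ct^{(n-1)/2}$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix an integer $R\ge4$, and let $\delta$ be so small that $\rho/r_j\ge R^{R+1}$ for all $j$. Let $\|\ph\|_p=1$ on $M^\#$. For at least one $t\in\{R,R^2,\dots,R^R\}$, the integral of $|\ph|^p$ over $H(tR)\setminus H(t)$ is at most $1/R$. Let $\ph_1$ be the restriction of $\ph$ to $H(t)$, and $\ph_0$ its restriction to $M^\#\setminus H(tR)$. By Lemma \ref{lemG},
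$$(G^\#\ph,\ph)\le(G^\#\ph_0,\ph_0)+2(G^\#\ph_0,\ph_1)+(G^\#\ph_1,\ph_1)+CR^{-1/2}.$$
We estimate the three terms in turn.

\emph{The mixed term.} The spinor $G^\#\ph_0$ is harmonic on $H(tR)$. Summing $q$-th powers in Lemma \ref{decay} gives $|(G^\#\ph_0,\ph_1)|\le CR^{-1/2}$.

\emph{The term on the handles.} Choose one end $j$ of each handle, and let $\ph_{1,j}$ be the part of $\ph_1$ in $H_j(t)$. In the chart of that handle, $\xi_j=G^\#\ph_1-G_0\ph_{1,j}$ is harmonic on $H_j(tR)$. Since $q>p$,
$$\sum_j\|\xi_j\|^q_{L^q(H_j(tR))}\le C\|G^\#\ph_1\|_q^q+C\sum_j\|\ph_{1,j}\|_p^q\le C.$$
Lemma \ref{decay}, H\"older's inequality, \eqref{eucl} and \eqref{mink} now give
$$(G^\#\ph_1,\ph_1)\le\sum_j(G_0\ph_{1,j},\ph_{1,j})+CR^{-1/2}\le\mu_S\|\ph_1\|_p^2+CR^{-1/2}.$$

\emph{The term away from the handles.} Write $G^\#\ph_0=Tu$ as in Lemma \ref{lemG}. Near $x_j$, the spinor $\ph_0$ vanishes unless $|v|\ge Rr_j$. On this region, the $L^q$-norm of $\eta_jI_ju$ is at most
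$$\|u\|_{L^q(B(x_{j'},r_j/R))}\le CR^{-\frac{n-1}2}\|u\|_{L^q(B(x_{j'},r_j))},$$
by the mean value inequality. Hence Lemma \ref{lemG} and Proposition \ref{propK} give
$$(G^\#\ph_0,\ph_0)\le(u,\ph_0)+CR^{-1/2}\le(\mu_S+\ep)\|\ph_0\|_p^2+CR^{-1/2}+o(1).$$

Since $\|\ph_0\|_p^2+\|\ph_1\|_p^2\le1$, we conclude that
$$\mu(D^\#)\le\mu_S+\ep+CR^{-1/2}+o(1).$$
Choose first $R$ large and then $\delta$ small. As $\ep$ was arbitrary, the theorem follows from Subsection \ref{ss.cl} and \eqref{var}.
\end{proof}

\section{Approximation of potentials by metrics}\label{s.pot}

From here on $n\ge3$, and spinors are again complex spinors. Clifford multiplication by a real form of degree $d\equiv3\bmod4$ is self-adjoint. If $n\equiv3\bmod4$, the volume form acts as $\pm1$. In that case the next proposition covers $D_g+f$ for every real function $f$, and this is the only reason for the restriction on $n$ in Theorem \ref{thmB}.

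\begin{proposition}\label{pot}
Let $(N,g)$ be a closed spin manifold, and let $\Theta$ be a sum of smooth real forms of degrees $\equiv3\bmod4$ such that $D_g+\Theta$ is invertible. For every $\ep>0$ there is a metric $g'$ such that $D_{g'}$ is invertible and $\mu(D_{g'})\le\mu(D_g+\Theta)+\ep$.
\end{proposition}

\begin{proof}
Call a form \emph{elementary} if it equals $\pm w^2dx^1\wedge\dots\wedge dx^d$, with $w$ smooth and compactly supported in a chart. This notion does not involve the metric. Every compactly supported function is a difference of two squares of such functions. Thus $\Theta$ is a finite sum of elementary forms.

We remove the summands one at a time, starting with those of highest degree. Each step will preserve invertibility and increase $\mu$ by an arbitrarily small amount. A summand of degree $d\ge7$ is exchanged for forms of degrees $3$ and $d-4$. A summand of degree $3$ is exchanged for a change of metric. The process therefore ends after finitely many steps.

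Write $\Theta=\Theta_0+\Theta_1$, with $\Theta_1$ elementary of degree $d$, and let $x=x^1$. By the Gram--Schmidt process there are a local orthonormal frame with $e_1=\nabla x/|dx|$ and a smooth compactly supported function $v$ such that
$$\Theta_1=v^2|dx|\,e_1\cdots e_d.$$
Note that $e_i(x)=0$ for $i\ge2$. Below, $\nu\to\infty$ is a parameter, and $o(1)$ denotes an operator of order at most one whose coefficients tend to zero uniformly.

\emph{The case $d\ge7$.} Put $S_1=e_1e_2e_3e_4$ and $S_2=e_1e_5\cdots e_d$. These are self-adjoint involutions which anticommute with each other and with $e_1$, and $e_1S_1S_2=e_1\cdots e_d$. Define
$$J=\cos(\nu x)S_1+\sin(\nu x)S_2,\qquad J'=-\sin(\nu x)S_1+\cos(\nu x)S_2,$$
$$s=\nu^{-1/2}v,\qquad P=\cosh s+J\sinh s.$$
Then $J^2=1$, $JJ'=-J'J=S_1S_2$ and $Pe_1=e_1P^{-1}$. Moreover $P=1+O(\nu^{-1/2})$, and $\nabla_{e_i}P=\delta_{i1}\,\nu|dx|\,J'\sinh s+O(\nu^{-1/2})$. It follows that
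$$PDP=D+\nu|dx|\bigl(\sinh s\cosh s\;e_1J'-\sinh^2s\;e_1S_1S_2\bigr)+o(1).$$
Let $\Theta_\nu=-\frac12\nu|dx|\tanh(2s)\,e_1J'$. This is a sum of forms of degrees $3$ and $d-4$. Since $Pe_1J'P=e_1J'P^2$, we have
$$P\Theta_\nu P=-\tfrac12\nu|dx|\tanh(2s)\bigl(\cosh(2s)\,e_1J'-\sinh(2s)\,e_1S_1S_2\bigr).$$
In the sum of the last two displays, the terms containing $e_1J'$ cancel. The coefficient of $e_1S_1S_2$ is $\nu|dx|(s^2+O(s^4))$. Hence
$$A_\nu:=P(D+\Theta_0+\Theta_\nu)P=D+\Theta_0+\Theta_1+o(1).$$
By Lemma \ref{cont}, $A_\nu$ is invertible for large $\nu$ and $\mu(A_\nu)\to\mu(D+\Theta)$. The same holds for $D+\Theta_0+\Theta_\nu$, whose inverse is $PA_\nu^{-1}P$.

\emph{The case $d=3$.} In the trivialization defined by an orthonormal frame,
\begin{equation}\label{frame}
D=\sum_ie_i\cdot\bigl(\partial_{e_i}+\tfrac12\dv e_i\bigr)+\tfrac14\sum_{i<j<k}(c_{ijk}+c_{jki}+c_{kij})\,e_ie_je_k,
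\end{equation}
where $c_{ijk}=g([e_i,e_j],e_k)$. Define $J,J',P$ as above, but with $s=\sqrt2\,\nu^{-1/2}v$ and with the matrices
$$S_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
whose rows and columns we index by $2,3$. Put $e_j'=P_{2j}e_2+P_{3j}e_3$ for $j=2,3$, and $e_j'=e_j$ otherwise. Let $g_\nu$ be the metric for which this frame is orthonormal, extended by $g$ outside the chart. Then $g_\nu\to g$ uniformly. As $P$ is symmetric and positive with determinant $1$, the volume element is unchanged, and the identification of \cite{BG} sends $(e_i)$ to $(e_i')$.

The derivatives of $P$ along $e_2,\dots,e_n$ are $O(\nu^{-1/2})$. So the divergences and the $c_{ijk}$ change by $O(\nu^{-1/2})$, with the exception of $c_{1jk}=-c_{j1k}$ for $j,k\in\{2,3\}$. Up to the same error, $c_{1jk}$ increases by the $(k,j)$ entry of
$$\nu|dx|\sinh s\;P^{-1}J'=\nu|dx|\bigl(\sinh s\cosh s\;J'-\sinh^2s\;S_1S_2\bigr).$$
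These coefficients enter the second sum in \eqref{frame} only through $c_{123}-c_{132}$. The symmetric matrix $J'$ does not contribute to this difference, which therefore increases by $2\nu|dx|\sinh^2s+O(\nu^{-1/2})$. Hence $D_{g_\nu}=D_g+\Theta_1+o(1)$. Clifford multiplication by $\Theta_0$ for $g_\nu$ converges uniformly to that for $g$. Lemma \ref{cont} now applies to $D_{g_\nu}+\Theta_0$.
\end{proof}

\section{The model spaces}\label{s.model}

For $0<c\le1$, let $\mathbb H_c$ be $\R^{n-1}$ with the metric $dt^2+e^{2ct}|dx|^2$ of curvature $-c^2$. Let $Z_c=\mathbb H_c\times(\R/2\pi\Z)$, where the circle has the bounding spin structure. Put
$$f_0=\frac1{\pi-1}<\frac12.$$

\begin{proposition}\label{model}
Let $f$ be a constant. Suppose that $f=f_0$, or that $c=1$ and $0\le f\le f_0$. Then on $Z_c$ we have $\|(D+f)\psi\|_2\ge(\frac12-f_0)\|\psi\|_2$ and
$$\mu(D+f)\le\mu_S.$$
\end{proposition}

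\begin{proof}
Regard spinors as antiperiodic functions of the angle $\theta$, with values in the $L^2$-spinors over $\mathbb H_c$. Then $D=A-iB\partial_\theta$. Here $A$ is the self-adjoint tangential part, and $B$ is Clifford multiplication by $i\partial_\theta$, a self-adjoint involution that anticommutes with $A$. On the Fourier mode $e^{im\theta}$, $m\in\Z+\frac12$, the operator acts as
$$D_m=A+mB,\qquad D_m^2=A^2+m^2\ge\tfrac14.$$
This gives the first inequality.

\emph{Step 1. A longer circle.} Let $\ell=2\pi/c$, and let $\tilde Z=\mathbb H_c\times(\R/\ell\Z)$, again with antiperiodic spinors. Let $\tilde G$ be the inverse of its Dirac operator. The space $\tilde Z$ is $\R^n\setminus\R^{n-2}$ with the metric $(cr)^{-2}g_{\rm eucl}$, where $r$ is the distance to $\R^{n-2}$.

If $\ph$ is bounded with compact support, then $G_0\ph$ is bounded and $O(|x|^{1-n})$. Thus $\int r^{-1}|G_0\ph|^2<\infty$, which means that $G_0\ph$ corresponds under \eqref{conf} to an $L^2$-spinor on $\tilde Z$. So it corresponds to $\tilde G\ph$, and \eqref{eucl} gives
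\begin{equation}\label{tilde}
(\tilde G\ph,\ph)\le\mu_S\|\ph\|_p^2.
\end{equation}
For $c=1$ we have $\tilde Z=Z_1$. Since $|D|\ge\frac12>f\ge0$ implies $(D+f)^{-1}\le D^{-1}$, the case $c=1$ is proved. From now on $f=f_0$.

\emph{Step 2. Averaging.} The operator $\tilde G$ is convolution in $\theta$ with
$$\tilde G(\theta)=A\gamma(\theta)-iB\gamma'(\theta),\qquad \gamma(\theta)=\frac{\sinh\bigl(|A|(\ell/2-|\theta|)\bigr)}{2|A|\cosh(|A|\ell/2)},\qquad|\theta|\le\ell.$$
Indeed, $\gamma$ is the antiperiodic fundamental solution of $A^2-\partial_\theta^2$. Let $\ph=\sum e^{im\theta}\ph_m\in C_c^\infty(Z_c)$. Restrict $\ph$ to $s<\theta<s+2\pi$, and extend it by zero to a spinor on $\tilde Z$. This preserves the $L^p$-norm. Applying \eqref{tilde} and averaging over $s\in[0,2\pi]$, we obtain
\begin{equation}\label{avg}
2\pi\sum_m(Q_m\ph_m,\ph_m)\le\mu_S\|\ph\|_p^2,\qquad Q_m=\int_{-2\pi}^{2\pi}w(\theta)Y(\theta)\,d\theta,
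\end{equation}
where $w(\theta)=1-|\theta|/2\pi$ and $Y(\theta)=\tilde G(\theta)e^{-im\theta}$. It remains to show that $(D_m+f)^{-1}\le Q_m$ for every $m$.

\emph{Step 3. Computation of $Q_m$.} We may work on a spectral subspace of $A^2$ on which $A$ is bounded. On $(-\ell,\ell)$ we have $D_mY-iBY'=\delta_0$. Integrating against $w$ gives
$$D_mQ_m=1-iB\int w'Y.$$
For $\theta\ne0$ we also have $YD_m=iY'B$. Since $e^{2\pi im}=-1$ and $\gamma$ is even,
$$\int w'YD_m=\frac i{2\pi}\bigl(Y(0^+)+Y(0^-)-Y(2\pi)-Y(-2\pi)\bigr)B=i\Gamma B,$$
where $\Gamma=\frac1\pi A\bigl(\gamma(0)+\gamma(2\pi)\bigr)$. As $\Gamma$ is an odd function of $A$, we have $B\Gamma B=-\Gamma$. Hence
\begin{equation}\label{Qm}
Q_m=D_m^{-1}-D_m^{-1}\Gamma D_m^{-1}.
\end{equation}
Let $\Pi$ be the spectral projection of $A$ for $(0,\infty)$. From $|\gamma(2\pi)|\le\gamma(0)$ and $|A|\gamma(0)\le\frac12$ we get $\Gamma\le\Pi/\pi$.

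\emph{Step 4. Comparison.} The operator $U=f^{-1}+D_m^{-1}$ is positive and invertible, because $\|D_m^{-1}\|\le2<\pi-1$. It satisfies
$$(D_m+f)^{-1}=D_m^{-1}-D_m^{-1}U^{-1}D_m^{-1}.$$
Since $\Pi B\Pi=0$, we have $\Pi D_m^{-1}\Pi=\Pi A(A^2+m^2)^{-1}\le\frac1{2|m|}\le1$. Therefore
$$\|U^{1/2}\Pi U^{1/2}\|=\|\Pi U\Pi\|\le f^{-1}+1=\pi.$$
This says that $\Pi/\pi\le U^{-1}$. So $\Gamma\le U^{-1}$, and \eqref{Qm} gives $(D_m+f)^{-1}\le Q_m$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{s.proofB}

\subsection{Three lemmas}
The first lemma expresses every surgery of codimension at least two in terms of a circle factor.

\begin{lemma}\label{top}
Let $N$ arise from $M$ by a surgery of dimension $k\le n-2$. There are a closed submanifold $W\subset M$ with tubular neighbourhood $W\times B^2$ and a spin bordism $Y$ from $W$ to a closed manifold $W'$ such that
$$N=\bigl(M\setminus(W\times B^2)\bigr)\cup(Y\times S^1)\cup(W'\times B^2),$$
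with the bounding spin structure on $S^1$.
\end{lemma}

\begin{proof}
Extend the attaching map of the surgery to an embedding of $S^k\times\R^{n-k}$, and write the attaching region as $S^k\times B^{n-k-2}\times B^2$. Embed $S^{n-k-2}\times B^2$ in $\R^{n-k}$. By the disc theorem we may assume that this embedding extends the inclusion of $B^{n-k-2}\times B^2$, where $B^{n-k-2}$ is viewed as a hemisphere.

Then $W=S^k\times S^{n-k-2}$ has a tubular neighbourhood $W\times B^2$ in $M$. Let $Y$ be the trace of the surgery on $S^k\times B^{n-k-2}\subset W$. The trace of the given surgery is $M\times[0,1]$ with $Y\times B^2$ attached along $W\times B^2$. Its outgoing boundary is as stated, and its spin structure restricts to $Y\times B^2$.
\end{proof}

\begin{lemma}\label{blow}
Let $(N,g)$ be closed, and suppose that $g=h+dr^2+r^2d\theta^2$ on a tubular neighbourhood of a closed submanifold $W$ of codimension two, where $h$ is a metric on $W$. Let $F$ be a positive function on $N\setminus W$ which equals $1/r$ near $W$. Put $Z=(N\setminus W,F^2g)$, and let $f\in C_c^\infty(Z)$ be real. Then $D_Z+f$ is invertible on $L^2(Z)$ if and only if $D_g+Ff$ is invertible. In that case $\mu(D_Z+f)=\mu(D_g+Ff)$.
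\end{lemma}

\begin{proof}
Under \eqref{conf}, the squared $L^2(Z)$-norm becomes $\int_NF|\psi|^2$. So smooth spinors on $N$ belong to $L^2(Z)$, and $L^2(Z)\subset L^2(N)$. An $L^2$-spinor which is harmonic near $W$, outside $W$, extends harmonically across $W$ \cite[Lemma 2.4]{ADH1}. Hence the two kernels agree.

The end of $Z$ is a Riemannian product with the bounding circle of length $2\pi$. Thus $\|D_Z\psi\|_2\ge\frac12\|\psi\|_2$ for $\psi$ supported there, and $0$ is not in the essential spectrum of $D_Z+f$. This proves the equivalence. The two inverses correspond on $C_c^\infty(N\setminus W)$, which is dense in $L^p$.
\end{proof}

Put $q'=2n/(n-2)$. We say that an operator $A=D+f$ on a complete manifold, with $f$ a bounded real function, is \emph{$C_0$-coercive} if
$$\|\psi\|_2+\|\nabla\psi\|_2+\|\psi\|_{q'}\le C_0\|A\psi\|_2\qquad\text{for all }\psi\in C_c^\infty.$$

\begin{lemma}\label{loc}
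Given $n$ and $C_0$, there are $\delta_0>0$ and $C$ such that the following holds for $\delta\le\delta_0$. Let $(Z,g)$ be a complete spin manifold with a bounded smooth real function $f$. Let $(\chi_j)$ be a quadratic partition with compact supports and $\sum|d\chi_j|^2\le\delta^2$. Suppose that the $1$-neighbourhood of each $\supp\chi_j$ is identified, as a spin manifold, with an open subset of a complete manifold $(Z_j,g_j)$. Suppose that $Z_j$ carries a $C_0$-coercive operator $A_j=D+f_j$ with $\mu(A_j)\le\bar\mu$, and that on this neighbourhood
$$|g-g_j|+|\nabla^{g_j}g|+|f-f_j|\le\delta.$$
Then $A=D+f$ is invertible and $\mu(A)\le\bar\mu+C\delta$.
\end{lemma}

\begin{proof}
By complex interpolation, $|A_j|^{-1/2}$ is bounded from $L^2$ to $L^q$, with norm at most $C$. By duality, $(|A_j|^{-1}\ph,\ph)\le C\|\ph\|_p^2$. In particular we may assume that $\bar\mu\le C$.

Using a cut-off function with gradient at most $2$, modify $g_j$ and $f_j$ so that they equal $g$ and $f$ near $\supp\chi_j$. Call the new operator $A_j'$. By \eqref{BG}, the symmetric operator $E=A_j'-A_j$ satisfies $\|E|A_j|^{-1}\|\le C\delta$. Interpolating between this bound and its adjoint gives $\||A_j|^{-1/2}E|A_j|^{-1/2}\|\le C\delta$. For small $\delta$, the Neumann series shows that $A_j'$ is invertible, that $\|\psi\|_2+\|\psi\|_{q'}\le C\|A_j'\psi\|_2$, and that
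$$|((A_j'^{-1}-A_j^{-1})\ph,\ph)|\le C\delta\,(|A_j|^{-1}\ph,\ph).$$
Hence $\mu(A_j')\le\bar\mu+C\delta$.

For $\psi\in C_c^\infty(Z)$ we have $A_j'(\chi_j\psi)=\chi_jA\psi+d\chi_j\cdot\psi$. Therefore
$$\|\psi\|_2^2+\|\psi\|_{q'}^2\le\sum_j\bigl(\|\chi_j\psi\|_2^2+\|\chi_j\psi\|_{q'}^2\bigr)\le C\|A\psi\|_2^2+C\delta^2\|\psi\|_2^2.$$
For small $\delta$ we absorb the last term, and $A$ is invertible. Since $2<q<q'$, the operators $A^{-1}$ and $A_j'^{-1}$ are uniformly bounded from $L^2$ to $L^q$. By duality they are uniformly bounded from $L^p$ to $L^2$.

Finally let $\ph\in C_c^\infty(Z)$ and $\psi=A^{-1}\ph$. Then $\chi_j\psi=A_j'^{-1}(\chi_j\ph+d\chi_j\cdot\psi)$, so
\begin{align*}
(\psi,\ph)&=\sum_j(A_j'^{-1}\chi_j\ph,\chi_j\ph)+\sum_j(d\chi_j\cdot\psi,A_j'^{-1}\chi_j\ph)\\
&\le(\bar\mu+C\delta)\sum_j\|\chi_j\ph\|_p^2+C\delta\|\psi\|_2\Bigl(\sum_j\|\chi_j\ph\|_p^2\Bigr)^{1/2}.
\end{align*}
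Now use \eqref{mink} and $\|\psi\|_2\le C\|\ph\|_p$.
\end{proof}

\subsection{The metrics on $N$}
Take $W,Y,W'$ from Lemma \ref{top}, and let $h=g|_W$. After an isotopy, the tubular neighbourhood of $W$ is given by the normal exponential map and an orthonormal framing. Then $g-(h+dr^2+r^2d\theta^2)$ is smooth and vanishes along $W$.

As in \cite{ADH1}, interpolate between these two metrics on $s\le r\le2s$. This changes $g$ by a tensor of size $O(s)$, with bounded derivative and with support in $\{r\le2s\}$. By Lemma \ref{cont}, the change in $\mu(D_g)$ tends to zero with $s$. So we may assume that $g=h+dr^2+r^2d\theta^2$ near $W$.

Let $Z^M=(M\setminus W,F^2g)$ as in Lemma \ref{blow}. With $t=-\log r$, its end is
$$\bigl([t_0,\infty)\times W\times S^1,\ dt^2+e^{2t}h+d\theta^2\bigr).$$
The Dirac operator of $Z^M$ is invertible, and its value of $\mu$ is $\bar\mu:=\mu(D_g)\ge\mu_S$. The spaces $Z^M$ and $Z_c$, $0<c\le1$, have uniformly bounded curvature and a uniform lower bound on the injectivity radius. By the Lichnerowicz formula and the Sobolev inequality, there is a single $C_0$ for which $D_{Z^M}$ and all the operators of Proposition \ref{model} are $C_0$-coercive.

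Fix a metric $h_Y$ on $Y$ which is a product near the boundary and induces $h$ on $W$. Let $h'$ be the metric it induces on $W'$. Fix smooth functions $\kappa_1,\kappa_2:\R\to[0,1]$ with
\begin{gather*}
\kappa_1=1\text{ outside }[2,6],\qquad\kappa_1=0\text{ on }[3,5],\\
\kappa_2=0\text{ outside }[1,7],\qquad\kappa_2=1\text{ on }[2,6].
\end{gather*}
For large $T$, define $u$ by $u(t_0)=t_0$ and $u'(t)=\kappa_1(t/T)$. Let
$$X_T=([t_0,4T]\times W)\cup Y\cup([4T,\infty)\times W').$$
On the three pieces we use the metrics
$$dt^2+e^{2u(t)}h,\qquad e^{2u(4T)}h_Y,\qquad dt^2+e^{2u(t)}h'.$$
They fit together smoothly. Extend the function $t$ by the value $4T$ on $Y$.

Replace the end of $Z^M$ by the product $X_T\times S^1$, and call the resulting complete manifold $Z^T$. Put $f=f_0\,\kappa_2(t/T)$ on $X_T\times S^1$ and $f=0$ elsewhere. By Lemma \ref{top}, $Z^T$ is $N\setminus W'$ as a spin manifold. For $t\ge7T$ we have $f=0$, and with $r=e^{-t}$ the metric is
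$$r^{-2}\bigl(\mathrm{const}\cdot h'+dr^2+r^2d\theta^2\bigr).$$
So $Z^T$ arises from a smooth metric $g_T$ on $N$ in the manner of Lemma \ref{blow}.

\subsection{End of the proof}
Let $\delta>0$ be small. We verify the hypotheses of Lemma \ref{loc} on $Z^T$ for large $T$.

Choose $\alpha\in C_c^\infty(-1,1)$, non-negative and equal to $1$ near $0$, with $\sum_{l\in\Z}\alpha(\cdot-l)^2=1$. For a large number $L$, put $t_l=4T+lL$ and $\alpha_l=\alpha((t-t_l)/L)$. Combine the functions with $t_l\le T/2$ into $\chi_*=(\sum\alpha_l^2)^{1/2}$, extended by $1$ to the rest of $M\setminus W$. For large $T$, the $1$-neighbourhood of $\supp\chi_*$ is isometric to an open subset of $Z^M$, and $f=0$ there.

We subdivide the other $\alpha_l$. On a fixed compact region of a Riemannian manifold, and for all small $s$, there is a quadratic partition $(\beta_i)$ whose supports have diameter at most $s$, with $\sum|d\beta_i|^2\le C/s^2$. It is obtained from a maximal $s/4$-separated set. Since $u(t_l)\ge T/2$, this applies for large $T$ in the following two situations.

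For $l\ne0$, take such a partition $(\beta_{li})$ of $W$ or $W'$, at the scale $Le^L$ of the metric $e^{2u(t_l)}h$ or $e^{2u(t_l)}h'$. As $0\le u'\le1$, we have $\sum_i|d\beta_{li}|^2\le C/L^2$ on $\supp\alpha_l$. For $l=0$, the support of $\alpha_0$ lies over a rescaled copy of $Y$ with product collars, and there we take $(\beta_{0i})$ at scale $L$.

The functions $\chi_*$ and $\chi_{li}=\alpha_l\beta_{li}$ form a quadratic partition of $Z^T$ with $\sum|d\chi|^2\le C/L^2$. Fix $L$ so that this is at most $\delta^2$.

Now let $T\to\infty$. We have $u(t_l)\ge T/2$ and $|u''|+|df|\le C/T$. Put $c_l=\max\{u'(t_l),1/T\}$. For $l\ne0$, use normal coordinates $x$ for the rescaled metric on $W$ or $W'$. On the $1$-neighbourhood of $\supp\chi_{li}$, the metric of $Z^T$ then differs from
$$dt^2+e^{2c_l(t-t_l)}|dx|^2+d\theta^2$$
by a tensor which tends to zero in $C^1$, uniformly in $l$ and $i$. For $l=0$ the same holds in normal coordinates of $X_T$, since both metrics converge to the flat one. Likewise $f-f(t_l)$ tends to zero uniformly on these sets.

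Whenever $c_l<1$, the choice of $\kappa_1$ and $\kappa_2$ gives $f(t_l)=f_0$. So Proposition \ref{model} applies to $D+f(t_l)$ on $Z_{c_l}$, and $\mu_S\le\bar\mu$.

By Lemma \ref{loc}, the operator $D+f$ on $Z^T$ is invertible for large $T$, with $\mu(D+f)\le\bar\mu+C\delta$. Here $C$ does not depend on $\delta$. By Lemma \ref{blow}, there is a smooth real function $V$ on $N$ such that $D_{g_T}+V$ is invertible and satisfies the same bound. Since $n\equiv3\bmod4$, multiplication by $V$ is Clifford multiplication by an $n$-form. Proposition \ref{pot} gives a metric $g'$ on $N$ with invertible Dirac operator and
$$\mu(D_{g'})\le\mu(D_g)+(C+1)\delta.$$
By \eqref{var}, this proves Theorem \ref{thmB}.\qed

\section{Consequences for the $\tau$-invariant}\label{s.final}

\begin{proof}[Proof of Corollary \ref{cor1}]
The sequence $\tau(M_j)$ is non-decreasing by \cite[Corollary 1.2]{AH}. Its supremum is $\tau(S^n)$ by Theorem \ref{thmA} and \eqref{aubin}.
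\end{proof}

The remaining two statements use the cancellation of handles.

\begin{lemma}\label{cancel}
Let $M$ be connected and $n\ge3$. If $M^\#$ arises from $M$ by $j$ surgeries of dimension $0$, then $M$ arises from $M^\#$ by $j$ surgeries of dimension $1$.
\end{lemma}

\begin{proof}
It suffices to treat $j=1$. Choose an embedded circle in $M^\#$ which meets the belt sphere of the handle transversally in one point. Since $\pi_1(\mathrm{SO}(n-1))\to\pi_1(\mathrm{SO}(n+1))$ is onto, we can frame it so that the spin structure of the trace extends over a $2$-handle attached along it. This $2$-handle cancels the $1$-handle \cite[Chapter VI]{Ko}. The total bordism is thus $M\times[0,1]$, and its outgoing boundary is spin diffeomorphic to $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $M^\#$ from Theorem \ref{thmA}. By Lemma \ref{cancel} and \eqref{ADH} with $k=1$,
$$\tau(M)\ge\min\{\tau(M^\#),\Lambda_{n,1}\}\ge\min\{\tau(S^n)-\ep,\Lambda_{n,1}\}.$$
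Let $\ep\to0$, and recall that $\Lambda_{n,0}=\tau(S^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The invariant of a disjoint union is the minimum of the invariants of its components, so we may assume that $M$ is connected. For $n\equiv3\bmod4$ the group $KO^{-n}(pt)$ vanishes, hence $\alpha(M)=0$. Take $M^\#$ from Theorem \ref{thmA}. By Lemma \ref{cancel} and Theorem \ref{thmB} with $k=1$,
$$\tau(M)\ge\tau(M^\#)\ge\tau(S^n)-\ep$$
for every $\ep>0$. With \eqref{aubin} this gives $\tau(M)=\tau(S^n)$. Reversing the orientation changes the sign of the Dirac spectrum, so $\tau_-(M)=\tau(-M)=\tau(S^n)$.
\end{proof}

\end{document}
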